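\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\dvol}{\,\mathrm{dvol}_g}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[Sharp Hardy inequalities under lower curvature conditions]{Sharp Hardy inequalities via minimal submanifolds under arbitrary lower curvature conditions}
\author{Claude}
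\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weighted $L^p$ Hardy inequalities for the distance from a minimal submanifold of dimension $n$ and codimension $k$. Chen, Leung and Zhao obtained the Euclidean constant under non-negative sectional curvature. We determine the best uniform constant under every pointwise, scale-invariant lower curvature condition, for all $p\geq1$ and all powers of the distance. Only three answers occur. The constant of codimension $k$ persists exactly when the condition implies non-negative $n$-Ricci curvature. Otherwise it drops to the constant of a point if the condition implies non-negative Ricci curvature, and to zero if it does not. The sharp inequality is also proved for singular minimal varieties, and for compact submanifolds we show that it is rigid in the complementary range of weights.
\end{abstract}
\maketitle

\section{Introduction}

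Hardy inequalities control a function near a set by means of its gradient. In the model case, $N$ is an affine subspace of codimension $k$ in $M=\mathbb R^m$ and $r(x):=d(N,x)$. Then for $p\geq1$ and $\beta\in\mathbb R$,
\begin{equation}\label{H}
\int_M|\nabla u|^pr^{p+\beta}\dvol\geq\left|\frac{\beta+k}{p}\right|^p\int_M|u|^pr^\beta\dvol
\end{equation}
for all $u\in C_0^\infty(M\backslash N)$, and the constant is sharp. The unweighted inequality corresponds to $\beta=-p$. Barbatis, Filippas and Tertikas \cite{BFT} extended it to curved $N\subset\mathbb R^m$ under a differential inequality for $r$, and Lewis, Li and Li \cite{LLL} proved it on weakly mean convex domains. For $\beta<-m$, Avkhadiev \cite{Av} showed that \eqref{H} holds for any closed set $N\subset\mathbb R^m$ once $k$ is replaced by $m$.

Now let $(M,g)$ be a complete connected Riemannian manifold of dimension $m\geq2$. Let $N$ be a closed (that is, properly embedded) submanifold of dimension $n$ and codimension $k=m-n$. Chen, Leung and Zhao \cite[Theorem 1.1]{CLZ} proved \eqref{H} for $1<p\neq k$ and $\beta<-k$ when $N$ is minimal and the sectional curvature satisfies $\mathbf K_M\geq0$. For a point or a weakly mean convex boundary they need only $\Ric_M\geq0$. Cui, Krist\'aly and Zhao \cite{CKZ} later allowed non-zero curvature bounds, again using the sectional curvature in intermediate codimension. This leaves two questions. Which curvature condition does \eqref{H} really require? What is the best constant under a weaker one?

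Comparison geometry suggests a candidate. For $1\leq\ell\leq m-1$, write $\Ric_\ell\geq0$ if $\sum_{i=1}^\ell\mathbf K(e_0,e_i)\geq0$ for all orthonormal vectors $e_0,\dots,e_\ell$. These conditions weaken as $\ell$ increases, from $\mathbf K_M\geq0$ to $\Ric_M\geq0$. Chahine \cite{Ch} extended the Heintze--Karcher theorem \cite{HK} to such bounds, and Pan and Yi \cite{PY} showed that a bound on $\Ric_n$ suffices in every codimension; see also Kwong, Lee and Ricci \cite{KLR}. As noted in \cite{PY}, the Eguchi--Hanson metric shows that a Ricci bound does not suffice when $(m,n)=(4,2)$.

In this paper we answer both questions. Our first result allows $N$ to be any \emph{weakly $n$-minimal} closed set (Definition \ref{weak}). This class contains the minimal $n$-submanifolds, the supports of stationary $n$-varifolds and, for $n=m-1$, the complements of weakly mean convex domains. For $n=0$ it contains every non-empty proper closed set, and we agree that $\Ric_0\geq0$ means $\Ric_M\geq0$. We call $y\in N$ \emph{regular} if near $y$ the set $N$ is a smooth $n$-submanifold or, when $k=1$, one closed side of a smooth hypersurface through $y$.

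\begin{theorem}\label{A}
Let $(M,g)$ be a complete $m$-manifold with $\Ric_n\geq0$, where $0\leq n\leq m-1$. Let $N$ be weakly $n$-minimal and set $k=m-n$. For any $p\geq1$ and $\beta<-k$, we have the following.
\begin{itemize}
\item[(a)] Inequality \eqref{H} holds for every $u\in W^{1,p}_{\rm loc}(M\backslash N)$ with $\int|u|^pr^\beta\dvol<\infty$. It is strict if $p>1$ and $u\not\equiv0$.
\item[(b)] Inequality \eqref{H} holds for every compactly supported Lipschitz function vanishing on $N$.
\item[(c)] If an open set $U$ contains a regular point of $N$, the constant is optimal for $C_0^\infty(U\backslash N)$.
\end{itemize}
\end{theorem}

Here and below, integrals are taken over $M\backslash N$. Theorem \ref{A} contains all three cases of \cite[Theorem 1.1]{CLZ}, without the restrictions $p\neq k$ and $p+\beta>-k$ and without compactness of $N$. For smooth $N$, the comparison estimate behind it is due to \cite{PY}; we extend that estimate to singular sets.

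Our principal result treats all lower curvature conditions at once. An \emph{algebraic curvature operator} is a symmetric endomorphism of $\Lambda^2\mathbb R^m$ satisfying the first Bianchi identity; the unit sphere corresponds to $\id$. A \emph{lower curvature condition} is a non-empty $O(m)$-invariant set $\CC$ of such operators with
\begin{equation}\label{cone}
aR+P\in\CC\quad\text{for all }R\in\CC,\ a\geq0\text{ and all algebraic curvature operators }P\geq0.
\end{equation}
Thus the condition is invariant under scaling and is preserved when curvature is increased. We do not assume that $\CC$ is convex or closed. A manifold \emph{satisfies} $\CC$ if its curvature operator belongs to $\CC$ at every point, and $\CC$ \emph{implies} $\Ric_\ell\geq0$ if all its elements have this property. Set
\[
\mathcal H_{p,\beta}(\CC,n):=\inf_{(M,N)}\ \inf_{u\in C_0^\infty(M\backslash N)\backslash\{0\}}\frac{\int|\nabla u|^pr^{p+\beta}\dvol}{\int|u|^pr^\beta\dvol},
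\]
where $M$ ranges over the complete $m$-manifolds satisfying $\CC$, and $N$ over their closed minimal $n$-submanifolds.

\begin{theorem}\label{B}
Let $\CC$ be a lower curvature condition in dimension $m\geq2$, let $0\leq n\leq m-1$ and set $k=m-n$. For every $p\geq1$ and $\beta\in\mathbb R$,
\[
\mathcal H_{p,\beta}(\CC,n)=
\begin{cases}
\left(\dfrac{(-\beta-k)_+}{p}\right)^p&\text{if $\CC$ implies $\Ric_n\geq0$},\\[3mm]
\left(\dfrac{(-\beta-m)_+}{p}\right)^p&\text{if $\CC$ implies $\Ric_M\geq0$ but not $\Ric_n\geq0$},\\[3mm]
\ 0&\text{if $\CC$ does not imply $\Ric_M\geq0$}.
\end{cases}
\]
The infimum is unchanged if all weakly $n$-minimal sets are allowed. It is also unchanged if $M$ is required to be diffeomorphic to $\Sp^m$ and $N$ to be a totally geodesic $n$-sphere (a point if $n=0$).
\end{theorem}

Two consequences are worth recording.
\begin{itemize}
\item The condition $\Ric_n\geq0$ is the \emph{weakest} lower curvature condition under which \eqref{H} always holds, even for a single pair $(p,\beta)$ with $\beta<-k$.
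\item There are no intermediate constants. Once $\CC$ permits any violation of $\Ric_n\geq0$, however small, totally geodesic submanifolds have no better uniform constant than arbitrary closed sets. See Example \ref{pinch}.
\end{itemize}

Theorem \ref{B} also shows that no positive uniform constant exists for $\beta\geq-k$. For compact $N$ we can identify the individual pairs on which \eqref{H} survives.

\begin{theorem}\label{C}
Let $(M,g)$ be complete with $\Ric_n\geq0$, let $N$ be a compact minimal $n$-submanifold, and let $p\geq1$ and $\beta>-k$. Then \eqref{H} holds on $C_0^\infty(M\backslash N)$ if and only if $N$ is totally geodesic, its normal exponential map is a diffeomorphism onto $M$, and $R(\cdot,\nabla r)\nabla r\equiv0$.
\end{theorem}

We do not characterize the non-compact $N$ for which \eqref{H} holds with $\beta>-k$.

Section \ref{S2} contains the Laplacian comparison. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively, and Section \ref{S6} gives examples. Throughout, $\delta:=(\beta+k)/p$.

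\section{Minimal submanifolds and weakly minimal sets}\label{S2}

\subsection{Fermi coordinates}
We use the following standard facts; see \cite{Cha,HK} and \cite[Section 2]{CLZ}. Let $N$ be a closed submanifold with unit normal bundle $\pi:\mathcal VSN\to N$. For $\bn\in\mathcal VSN$, let $\mathfrak A^\bn X=-(\nabla_X\bn)^\top$ be the Weingarten map, let $\gamma_\bn(t)=\Exp(t\bn)$, and put $c(\bn)=\sup\{t:r(\gamma_\bn(t))=t\}$. The pairs $(t,\bn)$ with $0<t<c(\bn)$ are coordinates on an open set of full measure. On this set $r=t$, and
\begin{equation}\label{fermi}
\dvol=t^{k-1}\theta(t,\bn)\,dt\,d\bn,\qquad \Delta r=\frac{k-1}{t}+\partial_t\log\theta.
\end{equation}
The function $\theta$ is smooth up to $t=0$, with $\theta(0,\bn)=1$.

Let $t<c(\bn)$, and let $V\perp\dot\gamma_\bn$ be a vector field along $\gamma_\bn|_{[0,t]}$ with $V(0)\in TN$. The index lemma states that
\begin{equation}\label{index}
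\Hess r(V(t),V(t))\leq-g(\mathfrak A^\bn V(0),V(0))+\int_0^t\left[|V'|^2-g(R(V,\dot\gamma_\bn)\dot\gamma_\bn,V)\right]ds.
\end{equation}
Equality holds only if $V$ is a Jacobi field with $V'(0)+\mathfrak A^\bn V(0)\perp TN$.

\subsection{Estimates of the Laplacian}
The following barrier notion is a form of the $(n,0)$-sets of White \cite{Wh}. Distance functions from such sets were studied there and, in Euclidean space, by Ambrosio and Soner \cite{AS}.

\begin{definition}\label{weak}
A non-empty closed set $N\subsetneq M$ is \emph{weakly $n$-minimal} if it has the following property. Whenever $f$ is smooth near $y\in N$, $f|_N$ has a local maximum at $y$ and $\nabla f(y)\neq0$, there is an $n$-dimensional subspace $T\subset\nabla f(y)^\perp$ with $\tr_T\Hess f(y)\leq0$.
\end{definition}

The next lemma is known (cf.\ \cite{Wh}); we include its short proof.

\begin{lemma}
Closed minimal $n$-submanifolds and supports $N\subsetneq M$ of non-zero stationary $n$-varifolds are weakly $n$-minimal. If a domain $\Omega$ has non-empty smooth boundary and $\tr\mathfrak A^\bn\geq0$ for its inward normals, then $M\backslash\Omega$ is weakly $(m-1)$-minimal.
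\end{lemma}

\begin{proof}
Let $f,y$ be as in the definition, with $f(y)=0$. In the two smooth cases, let $\Sigma$ be the submanifold or $\partial\Omega$. Then $\bn=\nabla f(y)/|\nabla f(y)|$ is normal to $\Sigma$, and it is inward in the latter case. The assertion follows from
\[
0\geq\Delta_\Sigma f(y)=\tr_{T_y\Sigma}\Hess f+|\nabla f|\tr\mathfrak A^\bn.
\]

For a varifold, suppose that no suitable $T$ exists. By compactness of the Grassmannian, for large $a$ the Hessian of $F=f+af^2-d(y,\cdot)^4$ has positive trace on every $n$-plane at $y$. Choose a small ball $B$ about $y$ on which this persists and such that $F<0$ on $(N\cap\overline B)\backslash\{y\}$. For small $\epsilon>0$, the field $X=(F+\epsilon)_+^2\nabla F$ vanishes near $N\cap\partial B$, so it can be cut off inside $B$ without changing it near $N\cap B$. Its divergence along every $n$-plane is non-negative on $N\cap B$ and positive near $y$. This contradicts stationarity.
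\end{proof}

\begin{theorem}\label{lap}
If $\Ric_n\geq0$ and $N$ is weakly $n$-minimal, then $\Delta r\leq(k-1)/r$ on $M\backslash N$ in the sense of distributions.
\end{theorem}

\begin{proof}
Let $x\notin N$ and $t=r(x)$. Let $\varphi$ be smooth near $x$, with $\varphi\leq r$ and $\varphi(x)=t$. We first show that $\Delta\varphi(x)\leq(k-1)/t$.

Choose a unit-speed geodesic $\gamma$ with $y=\gamma(0)\in N$ and $\gamma(t)=x$, and let $\tau_s$ be the parallel transport along it. Since $r$ is $1$-Lipschitz, $|\nabla\varphi(x)|\leq1$. Moreover, $\varphi(\gamma(s))\leq s$ for $s$ near $t$, with equality at $t$. Hence
\begin{equation}\label{rad}
\nabla\varphi(x)=\dot\gamma(t),\qquad \Hess\varphi(\dot\gamma(t),\dot\gamma(t))\leq0.
\end{equation}
For small $\xi\in T_yM$, let $L(\xi)$ be the length of the curve $s\mapsto\exp_{\gamma(s)}(\tau_s\xi)$, $0\leq s\leq t$. Define a smooth function near $y$ by
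\[
f(\exp_y\xi):=\varphi(\exp_x\tau_t\xi)-L(\xi).
\]
Then $f(y)=0$, and $f\leq0$ on $N$ because $\varphi\leq r$. The first and second variation formulas give $\nabla f(y)=\dot\gamma(0)$ and, for unit $\xi\perp\dot\gamma(0)$,
\[
\Hess f(\xi,\xi)=\Hess\varphi(\tau_t\xi,\tau_t\xi)+\int_0^t\mathbf K(\dot\gamma,\tau_s\xi)\,ds.
\]
Let $T$ be given by Definition \ref{weak}. Choose a parallel orthonormal frame $E_1,\dots,E_{m-1}$ of $\dot\gamma^\perp$ whose first $n$ vectors span $T$ at $y$, and put $K_i=\mathbf K(\dot\gamma,E_i)$. Then
\begin{equation}\label{tan}
\sum_{i\leq n}\Hess\varphi(E_i(t),E_i(t))\leq-\int_0^t\sum_{i\leq n}K_i\,ds.
\end{equation}
For $j>n$, the curves $s\mapsto\exp_{\gamma(s)}(\epsilon sE_j/t)$ start at $y$. Their lengths therefore dominate the values of $\varphi$ at their endpoints, with equality for $\epsilon=0$. Differentiating twice gives
\begin{equation}\label{nor}
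\Hess\varphi(E_j(t),E_j(t))\leq\frac1t-\int_0^t\frac{s^2}{t^2}K_j\,ds.
\end{equation}
Adding \eqref{rad}--\eqref{nor}, we obtain
\begin{equation}\label{sum}
\Delta\varphi(x)\leq\frac{k-1}{t}-\int_0^t\Big[\Big(1-\frac{s^2}{t^2}\Big)\sum_{i\leq n}K_i+\frac{s^2}{t^2}\Ric_M(\dot\gamma,\dot\gamma)\Big]ds\leq\frac{k-1}t.
\end{equation}

The distance from a closed set is locally semiconcave off that set \cite{MM}. Thus $\Delta r$ is a measure with non-positive singular part. By Alexandrov's theorem, its absolutely continuous part is given almost everywhere by the second-order Taylor expansion of $r$. At a point $x$ where this expansion exists, apply \eqref{sum} to the Taylor polynomial minus $\epsilon\,d(x,\cdot)^2$, and let $\epsilon\to0^+$.
\end{proof}

\section{Sharp Hardy inequalities via weakly minimal sets}\label{S3}

We use the vector field method, as in \cite{BFT,CLZ}.

\begin{lemma}\label{div}
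Under the hypotheses of Theorem \ref{lap}, let $\psi\in W^{1,1}_{\rm loc}(M\backslash N)$ be non-negative with $\int r^{-k}(\psi+r|\nabla\psi|)\dvol<\infty$. Then
\begin{equation}\label{flux}
\int r^{1-k}g(\nabla r,\nabla\psi)\dvol\geq0.
\end{equation}
\end{lemma}

\begin{proof}
If $\psi$ has compact support in $M\backslash N$, test Theorem \ref{lap} with $r^{1-k}\psi$. This is allowed by approximation, and it gives \eqref{flux} since $|\nabla r|=1$ a.e. In general, fix $o\in N$ and set
\[
\eta_j=\min\{1,(jr-1)_+\}\cdot\min\{1,(2-d(o,\cdot)/j)_+\}.
\]
These functions have compact support in $M\backslash N$, and on each compact subset they equal $1$ for large $j$. Since $r\leq d(o,\cdot)$, we have $r|\nabla\eta_j|\leq4$. Apply \eqref{flux} to $\eta_j\psi$ and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(a) We may assume that the left side of \eqref{H} is finite. By H\"older's inequality, Lemma \ref{div} applies to $\psi=|u|^pr^{\beta+k}$. It gives
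\begin{equation}\label{hol}
\begin{split}
|\delta|\int|u|^pr^\beta\dvol&\leq\int|u|^{p-1}r^{\beta+1}g(\nabla r,\nabla|u|)\dvol\\
&\leq\Big(\int|u|^pr^\beta\dvol\Big)^{\frac{p-1}p}\Big(\int|\nabla u|^pr^{p+\beta}\dvol\Big)^{\frac1p},
\end{split}
\end{equation}
which proves \eqref{H}. If $p>1$ and equality holds, then $r\nabla|u|=|\delta||u|\nabla r$ a.e., that is, $\nabla\psi=0$. Lemma \ref{div} applied to $e^{-r}\psi$ now yields $\int r^{1-k}e^{-r}\psi\dvol\leq0$. Hence $u\equiv0$.

(b) The function $(|u|-\epsilon)_+$ has compact support in $M\backslash N$. Apply (a) to it and let $\epsilon\to0^+$, using monotone convergence.

(c) Use Fermi coordinates near a regular point in $U$; in the one-sided case, take only the normal pointing out of $N$. Fix a non-zero smooth cut-off function $\phi$ on the submanifold, supported near that point, and $0\not\equiv v\in C_0^\infty(-2,-1)$. For large $L$,
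\[
u_L(t,\bn):=\phi(\pi\bn)\,t^{-\delta}\,v(L^{-1}\log t)
\]
belongs to $C_0^\infty(U\backslash N)$. On its support,
\[
|\nabla u_L|\leq t^{-\delta-1}\left(|\delta||\phi v|+CL^{-1}+Ce^{-L}\right),\qquad \theta=1+O(e^{-L}).
\]
By \eqref{fermi} and the substitution $s=L^{-1}\log t$, the quotient of the two integrals in \eqref{H} is at most $|\delta|^p+o(1)$ as $L\to\infty$.
\end{proof}

\section{Sharp Hardy inequalities under general curvature conditions}\label{S4}

\subsection{Construction of necks}
Let $h$ be the unit round metric on $S:=\Sp^{m-1}$. For $1\leq\nu\leq m-1$, fix a great sphere $\Sp^\nu\subset S$. Let $\sigma$ be the linear isometric involution of $S$ with fixed set $\Sp^\nu$, so that $\sigma=\id$ if $\nu=m-1$.

We shall perturb the cylinder $dt^2+h$. Slow variation of a positively curved cross-section is a familiar device for Ricci curvature (cf.\ Colding and Naber \cite{CN}), and necks for general curvature conditions appear in Hoelzel \cite{Ho}. Here we need a neck that expands in all directions at both ends, but is stationary along $\Sp^\nu$ at $t=0$. It has to be built from a single operator violating $\Ric_\nu\geq0$.

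The \emph{Jacobi form} of an algebraic curvature operator $Q$ on $\mathbb R\partial_t\oplus T_xS$ is the symmetric form $(X,Y)\mapsto\langle Q(\partial_t\wedge X),\partial_t\wedge Y\rangle$ on $T_xS$.

\begin{lemma}\label{forms}
Suppose that the lower curvature condition $\CC$ does not imply $\Ric_\nu\geq0$. Then there are smooth symmetric $2$-tensors $F_1,\dots,F_q$ on $S$ such that
\begin{itemize}
\item[(i)] each $F_j(x)$ is the Jacobi form of some $Q_j(x)\in\CC$, with $|Q_j(x)|$ bounded;
\item[(ii)] $F:=\sum_jF_j$ is $\sigma$-invariant, and $F(X,Y)=-h(X,Y)$ for $X,Y$ tangent to $\Sp^\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
After a rotation and a scaling, some $R_0\in\CC$ has a Jacobi form whose eigenvalues $\lambda_1\leq\dots\leq\lambda_{m-1}$ satisfy $\lambda_1+\dots+\lambda_\nu=-1$. Cover $\Sp^\nu$ by finitely many open sets $U_\alpha\subset S$ carrying orthonormal frames whose first $\nu$ vectors span $T\Sp^\nu$ along $\Sp^\nu$. Denote the dual frames by $(e^i_\alpha)$. Choose $0\leq\phi_\alpha\in C_0^\infty(U_\alpha)$ with $\sum\phi_\alpha=1$ on $\Sp^\nu$. For every $\alpha$ and each of the $\nu$ cyclic shifts $\varsigma$ of $\{1,\dots,\nu\}$, extended by the identity to the other indices, list the tensor
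\[
\frac12\phi_\alpha\sum_{i=1}^{m-1}\lambda_{\varsigma(i)}\,e_\alpha^i\otimes e_\alpha^i
\]
and also its pull-back by $\sigma$. At each point, every listed tensor is the Jacobi form of a bounded non-negative multiple of a rotated copy of $R_0$. This gives (i). Statement (ii) holds because $\sum_\varsigma\lambda_{\varsigma(i)}=-1$ for $i\leq\nu$ and $\sigma$ acts trivially on $T\Sp^\nu$.
\end{proof}

\begin{proposition}\label{neck}
Under the hypothesis of Lemma \ref{forms}, there is a metric $dt^2+g_t$ on $[-3,2]\times S$ which satisfies $\CC$ and has the following properties:
\begin{itemize}
\item[(i)] for $t\in[-3,-2]\cup[1,2]$, we have $g_t=f(t)^2h$ with $0<f'<1$ and $f''<0$;
\item[(ii)] $\{0\}\times\Sp^\nu$ is totally geodesic;
\item[(iii)] if $\nu=m-1$, then also $g_t=f(t)^2h$ near $t=0$, with $f'(0)=0$ and $f''(0)<0$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Choose non-negative functions $a_1,\dots,a_q\in C_0^\infty(0,1)$ with pairwise disjoint supports, each symmetric about $1/2$ and of integral $1$. Set
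\[
\psi_j(t):=-\int_t^\infty(s-t)a_j(s)\,ds.
\]
Then $\psi_j''=-a_j$ and $\psi_j=0$ for $t\geq1$. On a neighborhood of $(-\infty,0]$, every $\psi_j$ equals $t-1/2$. Let $\chi$ be smooth, with $\chi=0$ for $t\leq-2$ and $\chi=1$ for $t\geq-1$. Define
\[
A(t):=-\kappa^{-1}e^{-\kappa t}h+\chi(t)\sum_j\psi_j(t)F_j,\qquad B(t):=-A''(t)-\sum_ja_j(t)F_j.
\]
We have $B=\kappa e^{-\kappa t}h$ for $t\geq-1$, and $B=\kappa e^{-\kappa t}h-[(t-1/2)\chi]''F$ for $t\leq-1$. Fix $\kappa$ so large that $B\geq c_0h$ on $[-3,2]\times S$ for some $c_0>0$. For small $b>0$, put
\[
g_t:=h+2bA(t).
\]

\textbf{Step 2.} We verify the curvature condition. Let $Q(t,x):=\sum_ja_j(t)Q_j(x)$. At most one summand is non-zero, so $Q(t,x)\in\CC$ even if $\CC$ is not convex. Moreover, $Q$ is bounded and its Jacobi form is $\sum_ja_jF_j$.

Identify $(T_xS,h)$ isometrically with $(T_xS,g_t)$ by $(\id+2bA)^{-1/2}=\id+O(b)$. Under this identification, the curvature operator $R$ of $dt^2+g_t$ differs from that of the cylinder by $O(b)$, uniformly on $[-3,2]\times S$. The radial curvature formula
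\[
\langle R(\partial_t\wedge\,\cdot\,),\partial_t\wedge\,\cdot\,\rangle=-\tfrac12g_t''+\tfrac14g_t'g_t^{-1}g_t'
\]
shows that its Jacobi form is $-bA''+O(b^2)$. Therefore, with respect to the splitting $(\partial_t\wedge T_xS)\oplus\Lambda^2T_xS$,
\[
R-bQ=\begin{pmatrix}bB+O(b^2)&O(b)\\O(b)&\id+O(b)\end{pmatrix}.
\]
The associated quadratic form is bounded below by
\[
(c_0b-Cb^2)|\omega_1|^2-2Cb|\omega_1||\omega_2|+(1-Cb)|\omega_2|^2,
\]
with $C$ independent of $b,t,x$. This is non-negative for small $b$. Hence $R=bQ+(R-bQ)\in\CC$ by \eqref{cone}.

\textbf{Step 3.} On the intervals in (i), $f^2=1-2b\kappa^{-1}e^{-\kappa t}$. This gives (i) for small $b$.

The tensor $A(0)=-\kappa^{-1}h-F/2$ is $\sigma$-invariant. Thus $\Sp^\nu$ is the fixed set of an isometry of $(S,g_0)$, and so it is totally geodesic in the slice $t=0$. The $\partial_t$-component of its second fundamental form is the restriction of $-\frac12g_0'=-b(h+F)$ to $T\Sp^\nu$, which vanishes. This proves (ii).

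If $\nu=m-1$, then $F=-h$. Near $t=0$ we get $f^2=1+2b(1/2-t-\kappa^{-1}e^{-\kappa t})$, and (iii) follows.
\end{proof}

\begin{remark}\label{ext}
The curvature operator of $dt^2+f(t)^2h$ has eigenvalues $-f''/f$ and, if $m\geq3$, $(1-f'^2)/f^2$. This metric therefore satisfies every lower curvature condition when $f$ is concave and $|f'|\leq1$.

Suppose that $|f'|<1$ at an endpoint, and that $f''<0$ or $f''\equiv0$ nearby. By prescribing $f''\leq0$ beyond the endpoint, we can continue $f$ smoothly so that it becomes affine within an arbitrarily short distance. The final slope can be any smaller number in $[-1,1]$ at a right endpoint, and any larger one at a left endpoint. If we choose the slope $-1$, respectively $1$, and continue until $f=0$, the end closes smoothly with a flat ball. We call this \emph{capping}.
\end{remark}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{B}]
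The lower bounds, for all weakly $n$-minimal sets, follow from Theorem \ref{A}. In the second case we apply it with $n=0$, which is possible for any closed set. It remains to prove the upper bounds using totally geodesic spheres. Write $\mathcal Q[u]$ for the quotient in the definition of $\mathcal H_{p,\beta}$.

\smallskip
\textbf{Case 1: $\CC$ implies $\Ric_n\geq0$.} The round $\Sp^m$ satisfies $\CC$ by \eqref{cone}. Let $N$ be a great $n$-sphere, or a point if $n=0$. For $\beta<-k$, use Theorem \ref{A}(c).

For $\beta\geq-k$, take $u=\eta(r/\epsilon)$, where $\eta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. By \eqref{fermi}, the numerator of $\mathcal Q[u]$ is $O(\epsilon^{\beta+k})$. As $\epsilon\to0^+$, the denominator stays bounded away from zero, and it diverges if $\beta=-k$. Thus $\mathcal Q[u]\to0$.

\smallskip
\textbf{Case 2: $\CC$ implies $\Ric_M\geq0$ but not $\Ric_n\geq0$.} Here $1\leq n\leq m-2$. Take the neck of Proposition \ref{neck} with $\nu=n$, and let $N=\{0\}\times\Sp^n$. By Remark \ref{ext}, we can cap its left end and continue its right end so that $f$ is affine with slope $\mu>0$ for $t\geq3$. Cut at $t=T>4$ and cap again. This gives a manifold $M_T$ which is diffeomorphic to $\Sp^m$, satisfies $\CC$ and contains $N$ as a totally geodesic submanifold. With $D=\operatorname{diam}(S,g_0)$, for $3\leq t\leq T$ we have
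\begin{equation}\label{asym}
t\leq r\leq t+D,\qquad \dvol=f(t)^{m-1}dt\,\mathrm{dvol}_h,\qquad f(t)=\mu t+\mathrm{const}.
\end{equation}
All the constants are independent of $T$.

If $\beta<-m$, fix $0\not\equiv v\in C_0^\infty(1,2)$, and take $T=e^{2L}$ and $u=t^{-(\beta+m)/p}v(L^{-1}\log t)$. By \eqref{asym}, as $L\to\infty$,
\[
\mathcal Q[u]=(1+o(1))\frac{\int_1^2\big|L^{-1}v'-\frac{\beta+m}{p}v\big|^pds}{\int_1^2|v|^pds}\longrightarrow\left|\frac{\beta+m}p\right|^p.
\]
If $\beta\geq-m$, fix a smooth $u=u(t)$ with $u=0$ for $t\leq3$ and $u=1$ for $t\geq4$. Since $M_T$ is compact, $u\in C_0^\infty(M_T\backslash N)$. The numerator of $\mathcal Q[u]$ does not depend on $T$, whereas the denominator is at least $C^{-1}\int_4^Tt^{\beta+m-1}dt\to\infty$.

\smallskip
\textbf{Case 3: $\CC$ does not imply $\Ric_M\geq0$.} Take the neck with $\nu=m-1$. By Proposition \ref{neck}(iii), there is a small $t_0>0$ near which the metric is a warped product with $-1<f'<0$ and $f''<0$. Discard the part $t<t_0$. By Remark \ref{ext}, continue to the left so that $f$ is constant for $t\leq-1$, and to the right so that $f$ is affine with positive slope for $t\geq3$. We have thus joined a cylinder to a cone within $\CC$. Cut at $t=-3T$ and $t=T$, and cap both ends.

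Let $N$ be a great $n$-sphere (a point if $n=0$) in the slice $t=-2T$ of the cylinder. It is totally geodesic, and for large $T$ we have $T\leq r\leq4T$ on $\{|t|\leq T\}$. Choose a smooth $u=u(t)$ with $u=0$ for $t\leq-T$, $u=1$ for $t\geq-T/2$ and $|u'|\leq4/T$. Its gradient is supported in a piece of the cylinder of volume $O(T)$, while $u=1$ on a piece of the cone of volume at least $C^{-1}T^m$. Hence
\[
\mathcal Q[u]\leq C\,\frac{T^{-p}\,T^{p+\beta}\,T}{T^{\beta}\,T^m}=CT^{1-m}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Hardy inequalities in the case $\beta>-k$}\label{S5}

\begin{proof}[Proof of Theorem \ref{C}]
Now $\delta>0$. If the three geometric conditions hold, then $c\equiv\infty$, and the Jacobi equation gives $\theta\equiv1$. Thus $\di(r^{1-k}\nabla r)=0$ on $M\backslash N$. Testing with $|u|^pr^{\beta+k}$, we get
\[
\delta\int|u|^pr^\beta\dvol=-\int|u|^{p-1}r^{\beta+1}g(\nabla r,\nabla|u|)\dvol,
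\]
and \eqref{H} follows as in \eqref{hol}.

Conversely, suppose that \eqref{H} holds. Extend $\theta$ by zero for $t\geq c(\bn)$. By \eqref{fermi} and Theorem \ref{lap}, $\theta$ is non-increasing in $t$. Since $N$ is compact,
\[
a(s):=\int_{\mathcal VSN}\theta(e^s,\bn)\,d\bn
\]
is bounded and non-increasing. Fix $0\leq v\in C_0^\infty(\mathbb R)$ with $v(0)=1$. The function $u=r^{-\delta}v(L^{-1}\log r)$ is Lipschitz with compact support in $M\backslash N$, so by approximation it satisfies \eqref{H}. In Fermi coordinates this reads
\[
\int_{\mathbb R}L\left(|\delta v-L^{-1}v'|^p-(\delta v)^p\right)a(Ls)\,ds\geq0.
\]
As $L\to\infty$, the factor multiplying $a(Ls)$ converges boundedly to $-\delta^{p-1}(v^p)'$. This is true also for $p=1$, since $v'=0$ wherever $v=0$. We obtain
\[
\delta^{p-1}\big(a(+\infty)-a(-\infty)\big)\geq0,
\]
so $a$ is constant. Consequently $c(\bn)=\infty$ and $\theta(\cdot,\bn)\equiv1$ for almost every $\bn$, and then for every $\bn$ by continuity. It follows that $\Exp$ is a diffeomorphism and $\Delta r=(k-1)/r$.

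Fix $\bn$ and $t>0$. Let $(E_i)$ be a parallel orthonormal frame of $\dot\gamma_\bn^\perp$ whose first $n$ vectors are initially tangent to $N$. Sum \eqref{index} over the fields $E_i$, $i\leq n$, and $(s/t)E_j$, $j>n$. The left side is $\Delta r=(k-1)/t$. Since $\tr\mathfrak A^\bn=0$, the right side is the middle expression in \eqref{sum}, which is at most $(k-1)/t$. Hence equality holds in \eqref{index} for each field. These fields have vanishing second derivative, so the Jacobi equation gives $R(\cdot,\dot\gamma_\bn)\dot\gamma_\bn=0$. The initial condition for $E_1,\dots,E_n$ gives $\mathfrak A^\bn=0$.
\end{proof}

\begin{remark}
By Theorem \ref{C}, inequality \eqref{H} with $\beta>-k$ fails for every subtorus of a flat torus. The assertions of \cite[Theorem 5.2 and (6.9)]{CLZ} for flat manifolds therefore need an additional hypothesis when $p<k$.
\end{remark}

\section{Examples}\label{S6}

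\begin{example}
Let $N$ be the support of a non-zero stationary integral $n$-varifold in a complete manifold with $\Ric_n\geq0$. Its regular points are dense by Allard's theorem \cite{Al}. Hence, for $\beta<-k$, inequality \eqref{H} holds and is sharp in every open set meeting $N$. For instance, let $N\subset\mathbb C^d$ be a complex analytic variety of pure complex codimension $q\geq1$, with arbitrary singularities. For $p>2q$ we obtain the sharp inequality
\[
\int_{\mathbb C^d}|\nabla u|^pdx\geq\Big(\frac{p-2q}p\Big)^p\int_{\mathbb C^d}\frac{|u|^p}{r^p}dx,\qquad u\in C_0^\infty(\mathbb C^d),\ u|_N=0.
\]
\end{example}

In the next two examples, $1\leq n\leq m-2$. Given an orthonormal basis $e_0,\dots,e_{m-1}$ and $\eta>0$, let $R_{\nu,\eta}$ be the algebraic curvature operator with eigenvalue $-\eta$ on $e_0\wedge e_1,\dots,e_0\wedge e_\nu$ and eigenvalue $1$ on every other $e_i\wedge e_j$. It violates $\Ric_\nu\geq0$.

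\begin{example}
A curvature operator is \emph{$\ell$-non-negative} if its $\ell$ smallest eigenvalues have non-negative sum. For $\ell\leq m-1$, this implies $\Ric_\ell\geq0$. If $\ell>\nu$ and $\eta$ is small, then $R_{\nu,\eta}$ is $\ell$-non-negative. So this condition falls under the first, second or third case of Theorem \ref{B} according as $\ell\leq n$, $n<\ell\leq m-1$ or $\ell\geq m$. The last range includes non-negative scalar curvature.

Likewise, $\Ric_\ell\geq0$ falls under the first case for $\ell\leq n$ and under the second for $\ell>n$. In particular, under $\Ric_M\geq0$ the best uniform constant in the unweighted inequality is $((p-m)_+/p)^p$. It vanishes for $k<p\leq m$, although the Euclidean constant is positive there.
\end{example}

\begin{example}\label{pinch}
For $\epsilon>0$, let $\CC_\epsilon$ consist of the operators $R$ with non-negative Ricci curvature and $R\geq-\epsilon\operatorname{scal}(R)\id$. These lower curvature conditions decrease to $\{R\geq0\}$ as $\epsilon\to0^+$. Each contains $R_{n,\eta}$ for small $\eta$. Thus, for $p>k$ and every $\epsilon>0$,
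\[
\mathcal H_{p,-p}(\CC_\epsilon,n)=\Big(\frac{(p-m)_+}p\Big)^p<\Big(\frac{p-k}p\Big)^p=\mathcal H_{p,-p}(\{R\geq0\},n).
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{Al} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.

\bibitem{AS} L. Ambrosio and H. M. Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. 43 (1996), 693--737.

\bibitem{Av} F. G. Avkhadiev, \emph{Hardy type inequalities in higher dimensions with explicit estimate of constants}, Lobachevskii J. Math. 21 (2006), 3--31.

\bibitem{BFT} G. Barbatis, S. Filippas and A. Tertikas, \emph{A unified approach to improved $L^p$ Hardy inequalities with best constants}, Trans. Amer. Math. Soc. 356 (2004), 2169--2196.

\bibitem{Ch} Y. K. Chahine, \emph{Volume estimates for tubes around submanifolds using integral curvature bounds}, arXiv:1810.01935.

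\bibitem{Cha} I. Chavel, \emph{Riemannian Geometry: A Modern Introduction}, 2nd ed., Cambridge University Press, 2006.

\bibitem{CLZ} Y. Chen, N. C. Leung and W. Zhao, \emph{Sharp Hardy inequalities via Riemannian submanifolds}, arXiv:2009.09478. Citations refer to the arXiv text.

\bibitem{CN} T. H. Colding and A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. 23 (2013), 134--148.

\bibitem{CKZ} N. Cui, A. Krist\'aly and W. Zhao, \emph{Sharp Hardy inequalities involving distance functions from submanifolds of Riemannian manifolds}, arXiv:2401.03207.

\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 451--470.

\bibitem{Ho} S. Hoelzel, \emph{Surgery stable curvature conditions}, arXiv:1303.6531.

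\bibitem{KLR} K.-K. Kwong, J. Lee and F. Ricci, \emph{Jacobian estimates and geometric inequalities: intermediate Ricci curvature and quadratic decay}, arXiv:2609.13690.

\bibitem{LLL} R. T. Lewis, J. Li and Y. Li, \emph{A geometric characterization of a sharp Hardy inequality}, J. Funct. Anal. 262 (2012), 3159--3185.

\bibitem{MM} C. Mantegazza and A. C. Mennucci, \emph{Hamilton--Jacobi equations and distance functions on Riemannian manifolds}, Appl. Math. Optim. 47 (2003), 1--25.

\bibitem{PY} S. Pan and C. Yi, \emph{A comparison theorem with applications to sharp geometric inequalities for submanifolds}, arXiv:2605.06074.

\bibitem{Wh} B. White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. 102 (2016), 501--535.

\end{thebibliography}

\end{document}
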